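\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Rank three geometry and distance decreasing maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

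\begin{abstract}
We attach a compact geometry of type $\CC_3$ with connected panels to every homogeneous, strictly distance decreasing map $\R^3\to\R^3$, $\R^3\to\R^7$ or $\C^3\to\C^3$. Unless the map is linear, this geometry is neither chamber transitive nor covered by a building. This answers a question of Kramer and Lytchak. In particular, each of the two exceptional geometries of the Cayley plane deforms into a continuum of smooth, simply connected geometries without symmetries.
\end{abstract}

\maketitle

A geometry of Coxeter type looks like a building in rank two. By the local approach of Tits \cite{Ti2}, it is $2$-covered by a building as soon as its residues of type $\CC_3$ and $\mathsf{H}_3$ are. For type $\CC_3$ this proviso is needed. There is the finite geometry of Neumaier \cite{Ne}, and there are free constructions, which come without a topology (see \cite{Ti2,St}).

Geometries of type $\CC_3$ also occur in Riemannian geometry, as the chamber systems of polar actions whose orbit space is a triangle with angles $\pi/2$, $\pi/3$ and $\pi/4$. These geometries are \emph{compact}, and their panels are spheres. Fang, Grove and Thorbergsson \cite{FGT} showed that in positive curvature they are covered by buildings, with two exceptions: the actions of $\SU(3)\cdot\SU(3)$ and $\SO(3)\cdot\G_2$ on the Cayley plane found in \cite{PTh,GK}. Kramer and Lytchak \cite{KL} proved that there is no further exception among compact geometries of irreducible spherical type and rank at least two with connected panels and a compact chamber transitive group. They asked (\cite{KL}, Problem 4):

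\begin{quote}
\emph{Are there non-homogeneous compact geometries of irreducible spherical type and rank at least $3$ that are not $2$-covered by buildings?}
\end{quote}

The obvious place to look is among polar foliations (cf.\ \cite{Ly}). However, Wiesendorf \cite{Wi} recently showed that on compact simply connected irreducible symmetric spaces these lead only to the same two homogeneous exceptions (see also \cite{DMR}). To our knowledge no third example with connected panels was known.

We answer the question affirmatively, with connected panels and even with smooth flag manifolds.

\begin{main}\label{A}
For each of the triples $(1,1,1)$, $(1,1,5)$ and $(2,2,3)$ there is a continuum of pairwise non-isomorphic smooth compact geometries of type $\CC_3$, whose panels are spheres of these dimensions and whose rank two residues are classical, and which
\begin{itemize}
\item are not covered by a building,
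\item are simply connected, and
\item have no automorphism other than the identity.
\end{itemize}
\end{main}

The examples belong to an infinite dimensional family with a simple description. Let $(\F,q)$ be one of $(\R,3)$, $(\R,7)$ and $(\C,3)$. We call $f\colon\F^3\to\F^q$ a \emph{contraction} if
$$f(\lambda u)=\lambda f(u)\ \ \text{for } \lambda\in\F, \qquad |f(u)-f(u')|<|u-u'|\ \ \text{for } u\ne u'.$$
The contractions form a convex set. To each of them we associate a geometry $\Gamma(f)$. For $f=0$ this is the chamber system of the polar action of $\SO(3)\cdot\SO(3)$ on $\HH\PP^2$ in the first case, and one of the two Cayley plane geometries in the other cases.

\begin{main}\label{B}
For every contraction $f$, $\Gamma(f)$ is a compact geometry of type $\CC_3$ with connected panels. If $f$ is not linear, then $\Gamma(f)$ is not covered by a building, and its automorphism group is not chamber transitive.
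\end{main}

In the first case the converse is true as well, so being covered by a building is not stable under smooth deformations:

\begin{cor*}
For $(\F,q)=(\R,3)$, the geometry $\Gamma(f)$ is covered by a building if and only if $f$ is linear.
\end{cor*}

In that case $\Gamma(0)$ has fundamental group $\Sp(1)$. An arbitrarily small and localized perturbation destroys this group completely:

\begin{main}\label{C}
There is a $\delta>0$ with the following property. Let $f\neq0$ be a contraction such that the set $\{[u]\in\F\PP^2: f(u)\ne0\}$ has relative measure less than $\delta$ in every projective line. Then $\Gamma(f)$ is simply connected.
\end{main}

In \cite{FGT} a cover is recognized as a building by means of Tits' axiom (LL), which forbids two lines through two points, and the verification is cut down to fixed point sets of subgroups. We derive from the polar space structure of a covering building a condition that $f$ would have to satisfy, and for $q=7$ we test it on subgeometries, adapting the reductions of \cite{FGT}.

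The construction has two predecessors. Rees \cite{Re} associated a $\CC_3$ geometry to every maximal exterior set of a Klein quadric, and found that over ordered fields certain planes are such sets and give quotients of buildings. For $(\F,q)=(\R,3)$, our $\Gamma(f)$ is her geometry for the graph of $f$. Schillewaert and Struyve \cite{SS} described the three geometries $\Gamma(0)$ by composition algebras and proved that the two exceptional ones are simply connected (see also Pasini \cite{Pa}). We use their model and their theorem. The parametrization by distance decreasing maps is patterned on the description of great circle fibrations by Gluck and Warner \cite{GW}.

We make no claim about geometries of rank four or more.

\section{Preliminaries}

In this section we fix our terminology, record the linear algebra that we need, and describe how the proofs are organized.

\smallskip

A \emph{geometry of type $\CC_3$} is a connected two dimensional flag complex whose vertices are divided into \emph{points}, \emph{lines} and \emph{planes}. Adjacent vertices are called \emph{incident} and have different types. The link of a plane is a projective plane, the link of a point is a generalized quadrangle, and the link of a line is a complete bipartite graph; all of these are thick. The triangles are the \emph{chambers}, and the chambers through an edge form a \emph{panel}.

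Isomorphisms and coverings preserve types, and are \emph{not} assumed to be continuous. In rank three a $2$-covering is the same as a covering of simplicial complexes. Fundamental groups always refer to the simplicial complex.

As in \cite{KL}, a geometry is \emph{compact} if its vertex set carries a compact Hausdorff topology for which the flags of each type form a closed set. We call it \emph{smooth} if the flags of each type form a closed manifold and all forgetful maps between these manifolds are submersions.

We need the following from \cite{Ti2} (Proposition 9 and p.~544) and \cite{Ti1} (Chapter 7).

\begin{thm}[Tits]\label{tits}
A geometry of type $\CC_3$ is a building if and only if it satisfies

\smallskip
\emph{(LL)}\quad two distinct points are incident with at most one common line.
\smallskip

\noindent In this case it is simply connected, and it is the flag complex of a polar space.
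\end{thm}

Put $E=\F^3$, $N=\F^q$ and $d=\dim_\R\F$. Inner products are linear in the first variable. Certain linear isometric embeddings $\phi\colon E\to N$ will be called \emph{special}. For $q=3$ these are the elements of $\SO(3)$, respectively $\SU(3)$. For $q=7$ we identify $E=\operatorname{Im}\HH$ and $N=\operatorname{Im}\OO$, and take the restrictions of the algebra embeddings $\HH\to\OO$. Table \ref{cases} lists the three cases, together with a group $\G$ acting on $N$.

\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||c|c|c|}
\hline
$(\F,q)$ & $\G$ & $(d,d,k)$ & polar action giving $\Gamma(0)$\\
\hline\hline
$(\R,3)$ & $\SO(3)$ & $(1,1,1)$ & $\SO(3)\cdot\SO(3)$ on $\HH\PP^2$\\
\hline
$(\R,7)$ & $\G_2$ & $(1,1,5)$ & $\SO(3)\cdot\G_2$ on $\OO\PP^2$\\
\hline
$(\C,3)$ & $\SU(3)$ & $(2,2,3)$ & $\SU(3)\cdot\SU(3)$ on $\OO\PP^2$\\
\hline
\end{tabular}
\vspace{0.2cm}
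\caption{The three cases}\label{cases}
\end{table}

For unit vectors $e\in E$ and $v\in N$, let $E_e\subset E$ and $N_v\subset N$ be their orthogonal complements. The following facts are standard.

\begin{itemize}
\item[(S1)] A linear isometric embedding of a $2$-dimensional subspace of $E$ into $N$ extends to exactly one special embedding, and the extension depends smoothly on the data.
\item[(S2)] $\G$ is transitive on orthonormal pairs in $N$. The special embeddings are permuted by $\G$, and also by the group $\SO(3)$, respectively $\SU(3)$, acting on $E$.
\item[(S3)] The special embeddings with $\phi e=v$ form a sphere of dimension $k$. If $q=3$, their restrictions $E_e\to N_v$ form the group $\SO(2)$, respectively $\SU(2)$, after suitable isometric identifications $E_e=\F^2=N_v$. If $q=7$, multiplication by $e$ and $v$ turns $E_e$ and $N_v$ into $\C$ and $\C^3$, and the restrictions are the complex linear isometric embeddings.
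\end{itemize}

On $V=E\oplus N$ we use the form of signature $(3,q)$ given by
$$h(u+w,u'+w')=\ip{u}{u'}-\ip{w}{w'},$$
and we write $h(\xi)=h(\xi,\xi)$. Perpendicularity in $V$ refers to $h$. A subspace is \emph{positive} if $h$ is positive definite on it, and \emph{null} if $h$ vanishes on it. The null subspaces are the graphs of linear isometric maps from subspaces of $E$ into $N$. Hence (S1) says that \emph{each null $2$-space lies in the graph of exactly one special embedding}.

\smallskip

The geometries are constructed in Section \ref{construction}. Theorem \ref{B} is proved in Sections \ref{obstruction}--\ref{symmetries}. Theorem \ref{C} needs different arguments for $(\R,3)$ and for the two exceptional cases, and these are given in Sections \ref{klein} and \ref{exceptional}. Section \ref{examples} contains the examples for Theorem \ref{A}.

\section{The geometry of a contraction}\label{construction}

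Let $f\colon E\to N$ be a contraction, with graph $X=\{u+f(u):u\in E\}$. Then $X$ is closed under multiplication by scalars, and
\begin{equation}\label{positive}
h(\xi-\eta)>0\quad\text{for all distinct }\xi,\eta\in X.
\end{equation}
In particular, any two independent vectors of $X$ span a positive $2$-space. We define $\Gamma(f)$ as follows.

\begin{itemize}
\item The \emph{points} are the $1$-spaces contained in $X$. They are parametrized by the projective plane $\PP(E)$, via $[u]\mapsto[u+f(u)]$.
\item The \emph{lines} are the null $1$-spaces $[e+v]$ of $V$, where $|e|=|v|=1$.
\item The \emph{planes} are the special embeddings, identified with their graphs.
\item A point is incident with the lines perpendicular to it, and with all planes. A line is incident with the planes containing it.
\end{itemize}

Only the points depend on $f$. For $f=0$ this is the model of \cite{SS}. Its identification with the two Cayley plane geometries is explained in \cite{SS} and in Section 2 of \cite{Pa}.

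Each plane $\phi$ provides its own coordinates on the set of points. Let $\phi^*\colon N\to E$ be the adjoint map, and put
$$T_\phi(u)=u-\phi^*f(u).$$

\begin{lem}[Coordinates]\label{chart}
The map $T_\phi\colon E\to E$ is bijective and induces a homeomorphism of $\PP(E)$. The point $[u+f(u)]$ lies on the line $[e+\phi e]$ if and only if $\ip{e}{T_\phi u}=0$.
\end{lem}

\begin{proof}
Since $\phi^*$ does not increase lengths, $T_\phi$ is injective. By compactness of the unit sphere there is $\kappa<1$ with $|f(u)|\le\kappa|u|$ for all $u$. Given $a\in E$, the map $u\mapsto a+\phi^*f(u)$ sends the ball of radius $|a|/(1-\kappa)$ to itself. It therefore has a fixed point $u$, and $T_\phi u=a$. As $T_\phi$ is continuous and homogeneous, the first claim follows. For the second, note that $h(e+\phi e,u+f(u))=\ip{e}{T_\phi u}$.
\end{proof}

\begin{prop}\label{geometry}
$\Gamma(f)$ is a compact geometry of type $\CC_3$ whose panels are spheres of dimensions $(d,d,k)$. The link of a plane is the projective plane over $\F$, and the link of a point is the quadrangle of a form of signature $(2,q)$. If $f$ is smooth on $E\setminus\{0\}$ with $\|df\|<1$, then $\Gamma(f)$ is smooth.
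\end{prop}

\begin{proof}
By Lemma \ref{chart}, $T_\phi$ identifies the link of $\phi$ with the flag complex of $\PP(E)$. The link of a line is complete bipartite by definition.

Let $x$ be a point. Then $x^\perp$ has signature $(2,q)$, so its null $1$- and $2$-spaces form a thick generalized quadrangle. Every plane meets $x^\perp$ in a null $2$-space, and by (S1) this is a bijection from the planes to the null $2$-spaces of $x^\perp$. So the link of $x$ is this quadrangle.

The complex is connected, since all points are incident with all planes. The three vertex sets are compact, and incidence is a closed condition because $f$ is continuous. The panels are two kinds of projective lines and the spheres in (S3).

Now let $f$ be smooth with $\|df\|<1$. Then $T_\phi$ induces a diffeomorphism of $\PP(E)$ that depends smoothly on $\phi$. Thus the chambers form the product of the manifold of planes with the flag manifold of $\PP(E)$, and forgetting the point or the line of a chamber is a submersion. The chambers and the point-line flags are also the total spaces of bundles over $\PP(E)$, whose fibers over $x$ are the flags and the null $1$-spaces of the quadrangle $x^\perp$. Hence forgetting the plane is a submersion as well. The three maps from chambers to vertices are compositions of these maps with submersions that do not depend on $f$. They factor through the remaining forgetful maps, which are therefore submersions too.
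\end{proof}

The next result will not be used later. It shows that contractions account for all closed sets of points to which the construction applies.

\begin{prop}
Let $Y\subset\PP(V)$ be a closed set of positive $1$-spaces such that each null $2$-space is perpendicular to exactly one element of $Y$. Then $Y$ is the set of points of $\Gamma(f)$ for a unique contraction $f$.
\end{prop}

\begin{proof}
Let $x\ne y$ be in $Y$, and let $\xi$ span $(x+y)\cap x^\perp$. If $h(\xi)\le0$, then $x^\perp\cap\xi^\perp$ contains a null $2$-space, because $q\ge3$. This $2$-space is perpendicular to both $x$ and $y$, contrary to the assumption. So $x+y$ is positive. It follows that the projection $Y\to\PP(E)$ is injective, and that the cone over $Y$ is the graph of a homogeneous, strictly distance decreasing map defined on a cone in $E$.

For a fixed plane $\phi$, the map $x\mapsto x^\perp\cap\phi$ is a continuous bijection from $Y$ to the space of $2$-spaces in $\phi$. Hence $Y$ is homeomorphic to $\F\PP^2$. By invariance of domain, the projection $Y\to\PP(E)$ is onto.
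\end{proof}

\section{The building obstruction}\label{obstruction}

The axiom (LL) itself fails in every $\Gamma(f)$, and it can hold only in a cover. We need a consequence of it that descends through coverings.

\begin{lem}[Transfer]\label{transfer}
Let $\Gamma$ be a geometry of type $\CC_3$ that is covered by a building. If two planes of $\Gamma$ are incident with a line $\ell$, then there is an isomorphism between their links that fixes every point of $\ell$.
\end{lem}

\begin{proof}
Lift $\ell$, and lift the two planes to planes on the lifted line. Coverings are isomorphisms on links, so we may assume that $\Gamma$ is a building. By Theorem \ref{tits} it is then a polar space.

In a thick spherical building any two chambers have a common opposite chamber (\cite{Ti1}, 3.30). So there is a plane $\Pi$ opposite to both given planes. To a point of either plane assign the set of points of $\Pi$ collinear with it. This identifies each of the two planes with the dual of $\Pi$, and the two identifications agree on $\ell$.
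\end{proof}

By Lemma \ref{chart}, a plane $\phi$ on the line $\ell=[e+v]$ identifies the points of $\ell$ with the projective line $\PP(E_e)$. So it defines a cross ratio on $\ell$.

\begin{lem}[Cross Ratio]\label{cross}
If $\Gamma(f)$ is covered by a building, then the cross ratio of four points on a line $\ell$ is the same for all planes on $\ell$.
\end{lem}

\begin{proof}
Let $\phi$ and $\phi'$ be planes on $\ell=[e+v]$. By Lemma \ref{transfer}, the homeomorphism $T_{\phi'}T_\phi^{-1}$ of $\PP(E_e)$ extends to a collineation of $\PP(E)$. It is therefore induced by a semilinear map. For $\F=\R$ this map is linear. For $\F=\C$, continuity forces it to be linear or antilinear. The planes on $\ell$ form a connected set by (S3), so $T_{\phi'}T_\phi^{-1}$ is homotopic to the identity of $\C\PP^1$. This excludes the antilinear case.
\end{proof}

To exploit this we consider $W=\F^2\oplus\F^2$ with the form $h(a,b)=|a|^2-|b|^2$. Let $\U$ be $\SO(2)$ if $\F=\R$, and $\SU(2)$ if $\F=\C$. For $\xi=(a,b)\in W$ and $A\in\U$ put
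$$\xi^A=a-Ab\in\F^2.$$
If $h(\xi)>0$, then $\xi^A\ne0$. So $\xi\mapsto\xi^A$ is an isomorphism on each positive $2$-space.

\begin{lem}[Four Points]\label{four}
Let $\xi_1,\dots,\xi_4\in W$ be vectors any two of which span a positive $2$-space. If the cross ratio of $[\xi_1^A],\dots,[\xi_4^A]$ does not depend on $A\in\U$, then the four vectors lie in one $2$-space.
\end{lem}

\begin{proof}
The real span $\mathbb{A}$ of $\U$ is a copy of $\C$ or $\HH$. It has dimension $2d$, and $\U$ is its unit sphere. For $\xi=(a,b)$ and $\eta=(a',b')$ define an $\R$-linear function $L(\xi,\eta)\colon\R\oplus\mathbb{A}\to\F$ by
$$(t,A)\longmapsto t\bigl(\det(a,a')+\det(b,b')\bigr)-\det(a,Ab')-\det(Ab,a').$$
It is $\F$-bilinear and alternating in $\xi$ and $\eta$. Its value at $(1,A)$ with $A\in\U$ is $\det(\xi^A,\eta^A)$. We first show:

\smallskip
$(*)$\quad If $h(\xi)>0$ and $L(\xi,\eta)=0$, then $\eta\in\F\xi$.
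\smallskip

Let $\nu=(w,w')$ be a null vector perpendicular to $\xi$, and choose $A\in\U$ with $Aw'=w$. Then $h(\nu,\zeta)=\ip{w}{\zeta^A}$ for all $\zeta\in W$. Since $\eta^A$ is a multiple of $\xi^A$, the vector $\nu$ is perpendicular to $\eta$. But $\xi^\perp$ has signature $(1,2)$ and is spanned by such vectors $\nu$. This proves $(*)$.

Put $L_{ij}=L(\xi_i,\xi_j)$. For $i\ne j$, this function has no zero on the cone $t^2=|A|^2$ other than the origin. By assumption there is a constant $c\neq0$ such that $L_{13}L_{24}-cL_{14}L_{23}$ vanishes on that cone. A quadratic form that vanishes on the cone is a multiple of $t^2-|A|^2$, so
$$L_{13}L_{24}-cL_{14}L_{23}=\mu\,(t^2-|A|^2)\quad\text{for some }\mu\in\F.$$
Since $\R\oplus\mathbb{A}$ has dimension $2d+1$, the functions $L_{13}$ and $L_{14}$ have a common zero different from the origin. It does not lie on the cone, and hence $\mu=0$.

Thus $L_{13}L_{24}=cL_{14}L_{23}$ as polynomials with coefficients in $\F$. By unique factorization there is $\lambda\in\F\setminus\{0\}$ for which one of the following holds.

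\begin{itemize}
\item $L_{13}=\lambda L_{14}$ and $\lambda L_{24}=cL_{23}$. By $(*)$, the non-zero vectors $\xi_3-\lambda\xi_4$ and $\lambda\xi_4-c\xi_3$ are multiples of $\xi_1$ and $\xi_2$, respectively.
\item $L_{13}=\lambda L_{23}$ and $\lambda L_{24}=cL_{14}$. By $(*)$, the non-zero vectors $\xi_1-\lambda\xi_2$ and $\lambda\xi_2-c\xi_1$ are multiples of $\xi_3$ and $\xi_4$, respectively.
\end{itemize}

In both cases two of the four vectors lie in the span of the other two.
\end{proof}

\section{Reduction and linearity}\label{linearity}

Here we prove the part of Theorem \ref{B} that concerns coverings. For $q=7$ we use only the planes with image in a given associative $3$-space, that is, in the fixed point set of a subgroup $\SU(2)\subset\G_2$. This is our version of the reductions in \cite{FGT}.

\begin{lem}[Reduction]\label{reduction}
Suppose that $\Gamma(f)$ is covered by a building, and let $\nu\ne0$ be a null vector. Then the image of $X\cap\nu^\perp$ in $\nu^\perp/\F\nu$ is a linear subspace.
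\end{lem}

\begin{proof}
We may assume that $\nu=e+v$ with $|e|=|v|=1$. Each vector of $\nu^\perp$ can be written uniquely as $a+b+s\nu$ with $a\in E_e$, $b\in N_v$ and $s\in\F$. This identifies $\nu^\perp/\F\nu$ with $E_e\oplus N_v$, and the projection preserves $h$. Let $Y\subset E_e\oplus N_v$ be the image of $X\cap\nu^\perp$. Any two distinct points on the line $[\nu]$ give vectors of $Y$ that span a positive $2$-space.

If $u+f(u)=a+b+s\nu$ and $\phi e=v$, then
$$T_\phi u=a-\phi^*b.$$
By Lemma \ref{chart}, the linear map $(a,b)\mapsto a-\phi^*b$ therefore takes $Y$ onto $E_e$. It is injective on every positive $2$-space. So if $Y$ is contained in a positive $2$-space, it is equal to that space.

Let $q=3$. By (S3), the maps $\phi^*|N_v$ run through $\U$. By Lemmas \ref{cross} and \ref{four}, any four pairwise independent vectors of $Y$ lie in one $2$-space. Hence $Y$ is contained in a positive $2$-space, and we are done.

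Let $q=7$. Write $N_v=\Lambda_1\oplus\Lambda_2\oplus\Lambda_3$ as an orthogonal sum of complex lines, and accordingly $b=b_1+b_2+b_3$. Fix $j$, and consider the planes on $[\nu]$ with $\phi(E_e)=\Lambda_j$. For these we have $\phi^*b=\phi^*b_j$, and $\phi^*|\Lambda_j$ runs through $\SO(2)$ after an identification $\Lambda_j=E_e=\R^2$. Dropping the other two components of $b$ does not decrease $h$. So the previous paragraph applies to the set $\{(a,b_j):(a,b)\in Y\}$. This set is thus a positive $2$-space, and hence the graph of a linear map $g_j\colon E_e\to\Lambda_j$. Consequently $Y$ is contained in the graph of $g_1+g_2+g_3$. Since $Y$ contains two independent vectors, this graph is a positive $2$-space.
\end{proof}

\begin{thm}\label{linear}
If $\Gamma(f)$ is covered by a building, then $f$ is linear.
\end{thm}

\begin{proof}
It is enough to show that $\xi+\eta\in X$ for independent $\xi,\eta\in X$. These two vectors span a positive $2$-space, whose orthogonal complement has signature $(1,q)$. In that complement choose perpendicular vectors $n_0,n_1,n_2$ with $h(n_0)=1$ and $h(n_1)=h(n_2)=-1$. For four distinct angles $\theta_j\in[0,2\pi)$, the vectors
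$$\nu_j=n_0+\cos\theta_j\,n_1+\sin\theta_j\,n_2$$
are null, and $h(\nu_i,\nu_j)=1-\cos(\theta_i-\theta_j)>0$ for $i\ne j$.

Since $\xi,\eta\in X\cap\nu_j^\perp$, Lemma \ref{reduction} gives scalars $\lambda_j$ with $\xi+\eta+\lambda_j\nu_j\in X$. Suppose that all $\lambda_j$ are non-zero. Then these four vectors are distinct, and \eqref{positive} gives
$$0<h(\lambda_i\nu_i-\lambda_j\nu_j)=-2\operatorname{Re}(\lambda_i\bar\lambda_j)\,h(\nu_i,\nu_j)\quad\text{for } i\ne j.$$
But four complex numbers cannot make pairwise obtuse angles. Hence some $\lambda_j$ is zero.
\end{proof}

\begin{proof}[Proof of the Corollary]
Let $(\F,q)=(\R,3)$, and let $f$ be linear. Then $X$ is a positive $3$-space. The identity component of $\SO(3,3)$ is transitive on such spaces. It preserves the set of planes, since this set is a component of the space of null $3$-spaces. Hence $\Gamma(f)$ is isomorphic to $\Gamma(0)$, which is covered by a building (see \cite{Re}, or Section \ref{klein}). The converse is Theorem \ref{linear}.
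\end{proof}

\section{Isomorphisms and symmetries}\label{symmetries}

We now determine the isomorphisms between our geometries and complete the proof of Theorem \ref{B}. By an \emph{isometry} of $V$ we mean a linear, or for $\F=\C$ possibly antilinear, bijection $g$ with $h(g\xi)=h(\xi)$ for all $\xi$.

We use the fundamental theorem for polar spaces (\cite{Ti1}, 8.6). For $V$ it says that a permutation of the null $1$-spaces which preserves perpendicularity in both directions is induced by a semilinear bijection $g$ with $h(g\xi,g\eta)=\mu\,\sigma(h(\xi,\eta))$. Here $\mu\ne0$ is a constant and $\sigma$ is the field automorphism belonging to $g$.

\begin{lem}[Isomorphisms]\label{iso}
Every isomorphism $\Gamma(f)\to\Gamma(f')$ is induced by an isometry of $V$ that takes the graph of $f$ to the graph of $f'$.
\end{lem}

\begin{proof}
By (S1), two lines lie in a common plane if and only if they are perpendicular. So the isomorphism is induced on lines by a map $g$ as above. For $\F=\R$ we have $\sigma=\mathrm{id}$. For $\F=\C$, the symmetry of $h$ shows that $\mu$ is real and that $\sigma$ commutes with conjugation. Then $\sigma$ preserves $\R$, so it is the identity or the conjugation.

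A plane is spanned by its lines, and for a point $x$ the space $x^\perp$ is spanned by the lines on $x$. Hence $g$ induces the given isomorphism on planes and points as well. Since points are positive, $\mu>0$, and we may rescale $g$ so that $\mu=1$.
\end{proof}

\begin{prop}\label{homogeneous}
If the automorphism group of $\Gamma(f)$ is transitive on point-line flags, then $f$ is linear.
\end{prop}

\begin{proof}
Let $\K$ be the group of isometries of $V$ that induce automorphisms, and let $S$ be the span of $X$. If $u+w\in S^\perp$ with $u\ne0$, then $|u|^2=\ip{w}{f(u)}$, and this forces $|w|>|u|$. So $h$ is negative definite on $S^\perp$, and $V=S\oplus S^\perp$.

The group $\K$ preserves a definite form on $S^\perp$, and it preserves the compact spanning set $\{\xi\in X:h(\xi)=1\}$ of $S$. Thus $\K$ is relatively compact. It therefore fixes a point of the symmetric space of positive $3$-spaces in $V$. Call this $3$-space $E_0$.

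Let $x=[u+w]$ be a point, with $u\in E_0$ and $w\in E_0^\perp$, and suppose that $w\ne0$. The stabilizer of $x$ in $\K$ preserves the span of $u$ and $w$. Hence it preserves the intersection $y$ of this span with $x^\perp$, which is a negative $1$-space. Some of the lines on $x$ are perpendicular to $y$, and some are not. This contradicts transitivity, by Lemma \ref{iso}. So $X\subset E_0$. As $E_0$ projects injectively to $E$ and $X$ projects onto $E$, we get $X=E_0$.
\end{proof}

Proposition \ref{geometry}, Theorem \ref{linear} and Proposition \ref{homogeneous} together prove Theorem \ref{B}.

\section{Small support: the Klein quadric case}\label{klein}

In this section and the next we prove Theorem \ref{C}. We begin with what the three cases have in common. Put
$$B=\{[u]\in\PP(E):f(u)\ne0\},\qquad Z=\PP(E)\setminus B,$$
and assume that $B$ has relative measure less than $\delta\le1/5$ in every projective line. The invariant probability measure on $\PP(E)$ is the average of the measures on the lines. So $B$ also has measure less than $\delta$ in $\PP(E)$.

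Let $\Gamma_Z$ be the subcomplex spanned by the points in $Z$, all lines and all planes. It is connected, and it is a subcomplex of both $\Gamma(0)$ and $\Gamma(f)$. No two points are incident, so $\Gamma(f)$ arises from $\Gamma_Z$ by coning off the links of the points over $B$. These links are connected. Van Kampen's theorem therefore gives:

\begin{lem}[Coning]\label{coning}
The group $\pi_1(\Gamma(f))$ is the quotient of $\pi_1(\Gamma_Z)$ by the normal subgroup generated by the closed paths in the links of the points $[u+f(u)]$ with $f(u)\ne0$.
\end{lem}

For the rest of this section let $(\F,q)=(\R,3)$ and $E=N=\operatorname{Im}\HH$. We recall the covering of $\Gamma(0)$ from \cite{Re}. It corresponds to the $\Sp(1)$ cover in the multiplicity $(1,1,1)$ case of \cite{FGT}.

Let $\Delta$ be the building whose points, lines and planes are the null $1$-, $2$- and $3$-spaces of $E\oplus\HH$, for the form $|u|^2-|w|^2$. Every linear isometric embedding $E\to\HH$ can be written uniquely as $a\phi\colon u\mapsto a\cdot\phi(u)$, with $a\in\Sp(1)$ and $\phi\in\SO(3)$. We map $\Delta$ to $\Gamma(0)$ by
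$$[u+a\phi u]\mapsto[u],\qquad \operatorname{graph}(a\phi|E_e)\mapsto[e+\phi e],\qquad\operatorname{graph}(a\phi)\mapsto\phi.$$
The second rule is well defined because $\phi e=-\overline{a\phi e'}\cdot a\phi e''$ for every oriented orthonormal basis $e,e',e''$. This map is bijective on links. Its fibers are the orbits of the free action of $\Sp(1)$ by left multiplication on $\HH$. If the planes $\phi$ and $\phi'$ contain the line $[e+v]$, then $a\phi$ and $a'\phi'$ contain a common lift of that line if and only if
\begin{equation}\label{lift}
a\,\phi(e')=a'\,\phi'(e')\quad\text{for a unit vector } e'\in E_e.
\end{equation}

Let $\Delta_Z\subset\Delta$ be the preimage of $\Gamma_Z$.

\begin{lem}[Avoidance]\label{avoid}
The complex $\Delta_Z$ is simply connected. Hence $\pi_1(\Gamma_Z)\cong\Sp(1)$.
\end{lem}

\begin{proof}
The simply connected complex $\Delta$ arises from $\Delta_Z$ by coning off the links of the points over $B$. These links are connected, so $\Delta_Z$ is connected. The fundamental group of a generalized quadrangle is generated by conjugates of its apartments. It therefore suffices to contract, inside $\Delta_Z$, an apartment
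$$\ell_1,\Pi_1,\ell_2,\Pi_2,\ell_3,\Pi_3,\ell_4,\Pi_4$$
in the link of a point $x$ of $\Delta$. Indices are read modulo $4$.

Choose a point $y$ of $\Delta$ at random, with respect to the probability measure invariant under $\SO(3)\times\SO(4)$. Almost surely $y$ is not collinear with $x$. Then each $\ell_i$ has exactly one point $y_i$ collinear with $y$, and $y_i\ne x$.

The image of $y$ is uniformly distributed in $\PP(E)$. The image of $y_i$ is uniformly distributed in a projective line, because $\SO(3)\times\SO(4)$ contains a circle that preserves $\ell_i$ and rotates its points. So each of these five images lies in $B$ with probability less than $1/5$. We can therefore choose $y$ so that $y,y_1,\dots,y_4$ all belong to $\Delta_Z$.

Let $m_i$ be the line joining $y_i$ and $y_{i+1}$ in $\Pi_i$. The path $\ell_i,y_i,m_i,y_{i+1},\ell_{i+1}$ lies in the link of $\Pi_i$ in $\Delta_Z$. Hence the apartment is homotopic in $\Delta_Z$ to the closed path $y_1,m_1,y_2,\dots,y_4,m_4,y_1$. The point $y$ spans a plane together with each $m_i$. The same homotopy, performed in these planes, moves the closed path into the link of $y$. There it is contractible, since $y\in\Delta_Z$.
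\end{proof}

\begin{prop}\label{kleinsc}
If $(\F,q)=(\R,3)$, $\delta=1/5$ and $f\ne0$, then $\Gamma(f)$ is simply connected.
\end{prop}

\begin{proof}
Every proper normal subgroup of the abstract group $\Sp(1)$ is contained in $\{\pm1\}$. Fix a point $x=[u+w]$ of $\Gamma(f)$ with $w=f(u)\ne0$. By Lemmas \ref{coning} and \ref{avoid}, it suffices to find a closed path in the link of $x$ whose holonomy for the covering $\Delta_Z\to\Gamma_Z$ is not $\pm1$.

Choose $0\ne n\in N$ perpendicular to $w$, and let $S$ be the orthogonal complement of $\operatorname{span}(u+w,n)$ in $V$. Then $S\subset x^\perp$ has signature $(2,2)$, and
\begin{equation}\label{noE}
S^\perp\cap E=0.
\end{equation}
Write $S=\sigma\oplus\sigma'$ with null $2$-spaces $\sigma$ and $\sigma'$. Let $\phi$ and $\phi'$ be the planes containing them. Each null $1$-space $\ell\subset\sigma$ is perpendicular to exactly one null $1$-space $\ell'\subset\sigma'$. Let $\phi_\ell$ be the plane containing $\ell+\ell'$. Then
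$$\gamma_\ell=(\phi,\ell,\phi_\ell,\ell',\phi')$$
is a path in the link of $x$. Its lift starting at $\Pi=\operatorname{graph}(1\cdot\phi)$ ends at $\operatorname{graph}(a(\ell)\phi')$ for some $a(\ell)\in\Sp(1)$. By \eqref{lift}, $a(\ell)$ depends continuously on $\ell\in\PP(\sigma)$.

We claim that $a(\ell)\ne a(m)$ for $\ell\ne m$. Suppose not, so that the lifts of $\gamma_\ell$ and $\gamma_m$ end at the same plane $\Pi'$. The lifts of $\ell$ and $\ell'$ lie in a common plane of $\Delta$, so they have a common point $p$. Likewise the lifts of $m$ and $m'$ have a common point $p'$. Both points lie in $\Pi$ and in $\Pi'$.

If $p=p'$, the image of this point is a $1$-space of $E$ perpendicular to $\ell,m,\ell'$ and $m'$. These span $S$, so this contradicts \eqref{noE}.

If $p\ne p'$, then by (LL) the lines joining $p$ and $p'$ in $\Pi$ and in $\Pi'$ coincide. Call this line $r$. It is different from the lifts of $\ell$ and $\ell'$, because $\phi\cap\phi'\cap x^\perp=\sigma\cap\sigma'=0$. Moreover $\ell\ne\ell'$, and the planes $\phi,\phi_\ell,\phi'$ are distinct. So $r$ and the lift of $\gamma_\ell$ form a circuit of length six in the link of $p$. A generalized quadrangle has no such circuit. This proves the claim.

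Thus $a$ is continuous and non-constant on the circle $\PP(\sigma)$. So there are $\ell$ and $m$ with $a(\ell)\ne\pm a(m)$, and $\gamma_\ell\gamma_m^{-1}$ is the required closed path.
\end{proof}

\section{Small support: the exceptional cases}\label{exceptional}

Now let $(\F,q)$ be $(\R,7)$ or $(\C,3)$, and keep the notation $B$, $Z$ and $\Gamma_Z$. No building is available here. In its place we use the theorem of Schillewaert and Struyve \cite{SS} (see also \cite{Pa}) that \emph{$\Gamma(0)$ is simply connected in these two cases}. We need it for a single violation of (LL).

Fix an orthonormal basis $e_1,e_2,e_3$ of $E$ and an orthonormal pair $v_0,v_0'$ in $N$. The closed path
\begin{equation}\label{digon}
[e_1],\ [e_3+v_0],\ [e_2],\ [e_3+v_0'],\ [e_1]
\end{equation}
is contractible in a finite subcomplex $D$ of $\Gamma(0)$. Let $M$ be the number of vertices of $D$ that are points, and put $\delta=\min\{1/5,1/M\}$.

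\begin{prop}\label{excsc}
For this $\delta$ the complex $\Gamma_Z$ is simply connected. Hence so is $\Gamma(f)$.
\end{prop}

\begin{proof}
Fix a plane $\phi_0$. For $x,y\in Z$ and a plane $\phi$, let $c_{xy}(\phi)\in\pi_1(\Gamma_Z,\phi_0)$ be the class of the path $\phi_0,x,\phi,y,\phi_0$. These classes have the following properties.

\begin{itemize}
\item $c_{xy}(\phi)\,c_{yz}(\phi)=c_{xz}(\phi)$ and $c_{xy}(\phi_0)=1$.
\item If $x\ne y$ and $e\in E$ is a unit vector perpendicular to both, then $c_{xy}(\phi)$ depends only on $\phi e$. Indeed, the path $x,\phi,y$ is homotopic to $x,[e+\phi e],y$.
\item They generate $\pi_1(\Gamma_Z,\phi_0)$. Indeed, every line has a point in $Z$, so its link in $\Gamma_Z$ is connected. Hence each closed path is homotopic to one that alternates between planes and points.
\end{itemize}

Write $x\approx y$ if the function $c_{xy}$ is constant, and hence equal to $1$. This is an equivalence relation on $Z$. We must show that it has only one class.

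\smallskip

(a) \emph{There are two distinct equivalent points.} The group $\SO(3)$, respectively $\SU(3)$, acts on $\Gamma(0)$ through $E$, by (S2), and it is transitive on $\PP(E)$. Since $B$ has measure less than $1/M$, some element of this group moves all $M$ points of $D$ into $Z$. After changing the basis $e_1,e_2,e_3$ accordingly, we may assume that $D\subset\Gamma_Z$.

The group $\G$ acts on $\Gamma_Z$ through $N$ and fixes all points. By (S2), the path \eqref{digon} therefore stays contractible in $\Gamma_Z$ when $v_0,v_0'$ is replaced by any orthonormal pair. So for $x=[e_1]$ and $y=[e_2]$ we have $c_{xy}(\phi)=c_{xy}(\phi')$ whenever $\phi e_3\perp\phi'e_3$. Any two unit vectors of $N$ have a common perpendicular unit vector. Hence $x\approx y$.

\smallskip

(b) \emph{If $x\ne y$, $x\approx y$, and $z\in Z$ is not on the projective line $xy$, then $z\approx x$.} We have $c_{zx}=c_{zy}$. Choose unit vectors $a,b\in E$ with $a$ perpendicular to $z$ and $x$, and $b$ perpendicular to $z$ and $y$. They are independent, so $\kappa=\ip{a}{b}$ satisfies $|\kappa|<1$. The function $c_{zx}$ depends only on $\phi a$, say $c_{zx}(\phi)=\chi(\phi a)$. It also depends only on $\phi b$.

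By (S1), every pair of unit vectors in $N$ with inner product $\kappa$ is of the form $(\phi a,\phi b)$. Thus $\chi(v)=\chi(v')$ whenever there is a unit vector $w$ with $\ip{v}{w}=\ip{v'}{w}=\kappa$. If $s=\ip{v}{v'}$ is real and $s>2|\kappa|^2-1$, we can take
$$w=\bar\kappa\,\frac{v+v'}{1+s}+n,$$
where $n$ is perpendicular to $v$ and $v'$ and has the appropriate length. This is possible because the first summand has squared length $2|\kappa|^2/(1+s)<1$, and $q\ge3$.

It follows that $\chi$ is constant on the circle $\cos t\,v+\sin t\,v'$ for every orthonormal pair $v,v'$. As in (a), $\chi$ is then constant.

\smallskip

Let $x\approx y$ be as in (a). By (b), all points of $Z$ off the line $xy$ are equivalent to $x$. There is such a point $z$, since $Z$ has positive measure. A point of $Z$ on the line $xy$ is either $x$ or lies off the line $xz$, so (b) applies to it too. Hence $\Gamma_Z$ is simply connected, and Lemma \ref{coning} gives the last claim.
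\end{proof}

Propositions \ref{kleinsc} and \ref{excsc} prove Theorem \ref{C}.

\section{Geometries without automorphisms}\label{examples}

It remains to choose contractions for Theorem \ref{A}. The three cases are treated together.

Pick unit vectors $c_1,\dots,c_7\in E$ that define distinct points $z_j=[c_j]$, with $z_1,\dots,z_4$ in general position. If $\F=\C$, we also require that $z_5$ is not real with respect to this projective frame. Then the only linear or antilinear bijections of $E$ that fix all $z_j$ are the scalars. Pick unit vectors $n_1,\dots,n_7$ that span $N$.

Let $B_j$ be closed metric balls around the $z_j$. We take them so small that they are contractible and pairwise disjoint, that $B_j$ contains no point perpendicular to $c_j$, and that their union misses some projective line and has relative measure less than $\delta$ in every projective line. Choose smooth functions $\rho_j\colon\PP(E)\to[0,1]$ that are positive exactly on the interior of $B_j$, with $\rho_j(z_j)=1$. For $0<t_1<\dots<t_7<\varepsilon$ define
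$$f_t(u)=\sum_{j=1}^7t_j\,\rho_j([u])\,\ip{u}{c_j}\,n_j,\qquad f_t(0)=0.$$
This map is homogeneous, and it is smooth away from the origin. If $\varepsilon$ is small, then $\|df_t\|\le1/2$, so $f_t$ is a contraction. It is not linear, because it vanishes on an open set without being zero.

\begin{prop}\label{rigid}
If there is an isomorphism $\Gamma(f_s)\to\Gamma(f_t)$, then $s=t$ and the isomorphism is the identity.
\end{prop}

\begin{proof}
By Lemma \ref{iso} the isomorphism is induced by an isometry $g$ of $V$. Both point spaces are parametrized by $\PP(E)$, so $g$ defines a homeomorphism $\bar g$ of $\PP(E)$.

Let $\Omega$ be the complement of the balls. It contains a projective line, which is connected and is not null homotopic in $\PP(E)$. The image of this line under $\bar g$ therefore cannot lie in the union of the balls. So the open set $\Omega\cap\bar g^{-1}(\Omega)$ is not empty. The vectors over it span $E$, and $g$ maps them into $E$. Hence $g$ preserves $E$ and $N$. Writing $g=g_E\oplus g_N$, we get
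$$f_t\circ g_E=g_N\circ f_s.$$

The function $|f_t(u)|/|u|$ on $\PP(E)$ is positive exactly on the interiors of the $B_j$. Its maximum on $B_j$ is $t_j$, and it is attained only at $z_j$. The numbers $t_j$, like the $s_j$, are distinct and increasing. It follows that $s=t$ and that $g_E$ fixes each $z_j$. So $g_E$ is a scalar, and we may assume that $g_E=1$. Evaluating the displayed equation at $c_j$ now gives $g_Nn_j=n_j$ for all $j$. Thus $g=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The geometries $\Gamma(f_t)$ are smooth and compact, with the stated panels and residues, by Proposition \ref{geometry}. They are not covered by buildings by Theorem \ref{linear}, and they are simply connected by Theorem \ref{C}. By Proposition \ref{rigid} they are pairwise non-isomorphic and have no non-trivial automorphisms.
\end{proof}

\begin{rem}
Theorem \ref{B} also gives real algebraic examples. For unit vectors $c\in E$ and $n\in N$ and small $\varepsilon>0$, take
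$$f(u)=\varepsilon\,\frac{|\ip{u}{c}|^2}{|u|^2}\,\ip{u}{c}\,n.$$
Then $\Gamma(f)$ is not homogeneous and is not covered by a building. Theorem \ref{C} does not apply to this $f$, and we do not know whether $\Gamma(f)$ is simply connected for every non-linear contraction.
\end{rem}

\end{document}
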